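\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\gen}[1]{\langle #1\rangle}

\title{Classification of cubic vertex-transitive $k$-circulants for odd $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A graph is a $k$-circulant if it has a semiregular cyclic group of automorphisms with $k$ vertex-orbits. For every odd $k$ we classify the connected cubic vertex-transitive $k$-circulants of order greater than $6k^2$: they form finitely many one-parameter families of Cayley graphs, and none of them is arc-transitive. The bound $6k^2$ is best possible for every odd $k$. This proves a conjecture of Giudici, Kov\'acs, Li and Verret. A weaker structure theorem is proved for all $k$.
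\end{abstract}
\maketitle

\section{Introduction}

Throughout, graphs and groups are finite, and a \emph{cubic} graph is a connected simple graph of valence $3$. A graph is a \emph{$k$-circulant} if some cyclic group of automorphisms acts semiregularly on its vertices with $k$ orbits.

Vertex-transitive graphs without non-trivial semiregular automorphisms have recently been found \cite{FL}, but none of them is cubic \cite{MS}, and much work has gone into describing cubic $k$-circulants for small $k$. The arc-transitive ones are known for $k\le5$ (see \cite{FK,KKMW}). The vertex-transitive ones were classified by Pisanski \cite{Pis} for $k=2$, and by Poto\v{c}nik and Toledo \cite{PT1} for $k=3$. The latter authors went on to treat automorphisms that need not be semiregular but have at most three orbits \cite{PT2}, or have order at least a third of that of the graph \cite{PT3}. We know of no classification of the vertex-transitive graphs for any $k\ge4$.

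For general $k$, Giudici, Kov\'acs, Li and Verret \cite{GKLV} showed that there are infinitely many cubic arc-transitive $k$-circulants when $k$ is even. They conjectured that for odd $k$ every such graph has order at most $6k^2$, and proved this when $k$ is square-free and coprime to $6$.

Here we treat all odd $k$ at once, assuming only vertex-transitivity. The graphs that arise are the Cayley graphs $\mathrm Z(F,a,\varphi,\ell,f)$ of Definition~\ref{def:Z}. Each is a Cayley graph on a cyclic extension $R$ of a group $F$ of twice odd order. For $|F|=2$ they are prisms and M\"obius ladders.

\begin{theorem}\label{main}
Let $k$ be odd and let $\Gamma$ be a cubic vertex-transitive $k$-circulant of order $n$. Then one of the following holds:
\begin{enumerate}
\item $\Gamma\cong\mathrm Z(F,a,\varphi,\ell,f)$ for $k$-admissible parameters such that $|F|/2$ divides $k^2$ (properly, if $k>1$), and $R$ has index at most $2$ in $\Aut(\Gamma)$;
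\item $\Gamma$ is not arc-transitive and $n\le4k^2$;
\item $\Gamma$ is arc-transitive and $n\le6k^2$.
\end{enumerate}
Conversely, all $k$-admissible parameters give cubic vertex-transitive $k$-circulants.
\end{theorem}

For a given $k$, part (1) leaves finitely many choices of $(F,a,\varphi,f)$, and for each of them $\ell$ runs through a union of arithmetic progressions (Lemma~\ref{periodic}). The graphs in (1) are not arc-transitive, so the conjecture of \cite{GKLV} follows.

\begin{corollary}
If $k$ is odd, then every cubic arc-transitive $k$-circulant has order at most $6k^2$.
\end{corollary}

By \cite[Proposition 1.4]{GKLV}, equality is attained for every odd $k$. Hence the bound beyond which (1) must hold cannot be lowered for any odd $k$. For prime $k$ the list is short.

\begin{corollary}\label{prime}
Let $p$ be an odd prime and let $m>3p$. The cubic vertex-transitive $p$-circulants of order $2pm$ are precisely the M\"obius ladder, the prism if $m$ is odd, and the graphs $\mathrm W_p(m,\lambda)$ of Definition~\ref{def:W}.
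\end{corollary}

\begin{remark}
For $p=3$ the definition forces $m$ to be odd and $\lambda=\pm1$. The two resulting graphs are the graphs $\mathrm X(m)$ and $\mathrm Y(m)$ of \cite{PT1}, so we recover the main theorem of that paper for orders greater than $54$.
\end{remark}

For even $k$ we do not obtain a classification, but the method still gives a structure theorem with a quadratic bound. We have not tried to optimise its constants.

\begin{theorem}\label{even}
Let $k$ be any positive integer and let $\Gamma$ be a cubic vertex-transitive $k$-circulant. Then $\Aut(\Gamma)$ has a normal subgroup $K$, with orbits of size at most $3456k^2$, such that $\Aut(\Gamma)/K$ has cyclic commutator subgroup. If $\Gamma$ is $2$-arc-transitive, then its order is at most $6912k^2$.
\end{theorem}

As in \cite{GKLV} and \cite{PT1}, the starting point for odd $k$ is that the involution of the cyclic group reverses an edge. The main new tool is Theorem~\ref{group}, which bounds cyclic subgroups of the normal closure of an involution. It is in the spirit of Lucchini's theorem on cores of cyclic subgroups \cite{Luc}. One step of its proof, factoring out a normal subgroup of exponent $p$, appears in a special case in \cite[Section 5.1]{GKLV}. Our proofs depend on the classification of finite simple groups.

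\section{The graphs and their types}

The Cayley graph $\Cay(R,S)$ has vertex-set $R$ and edges $\{g,sg\}$ for $g\in R$, $s\in S$. The group $R$ acts on it by right multiplication.

\begin{definition}\label{def:Z}
Let $F$ be a group of twice odd order, $a\in F$ an involution, and $\varphi$ an automorphism of $F$ such that $F=\gen{a^{\varphi^i}:i\in\ZZ}$. Let $\ell\ge1$ and $f\in F$ be such that $f^\varphi=f$ and $\varphi^\ell$ is conjugation by $f$. Form the cyclic extension
\[
R=\gen{F,x\mid x^\ell=f,\ x^{-1}gx=g^\varphi\text{ for }g\in F},
\]
which has order $\ell|F|$. If $x^2\ne1$, put $\mathrm Z(F,a,\varphi,\ell,f)=\Cay(R,\{a,x,x^{-1}\})$. The parameters are \emph{$k$-admissible} if $R$ has a cyclic subgroup of index $k$.
\end{definition}

Since $R=\gen{a,x}$, this graph is cubic and vertex-transitive. It is a $k$-circulant if the parameters are $k$-admissible, which is the converse in Theorem~\ref{main}. Admissibility can be decided inside $F$.

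\begin{lemma}\label{periodic}
The parameters are $k$-admissible if and only if, for some $g\in F$ and some common divisor $t$ of $k$ and $\ell$, the element
\[
w=g\,g^{\varphi^{-t}}g^{\varphi^{-2t}}\cdots g^{\varphi^{-(\ell-t)}}f
\]
has order $t|F|/k$. For fixed $(F,a,\varphi,f)$, this depends only on $\ell$ modulo $k|F||\varphi|$.
\end{lemma}

\begin{proof}
A cyclic subgroup $C$ with $|R:FC|=t$ has a generator $gx^t$ with $g\in F$, and $t$ divides both $\ell$ and $|R:C|$. We have $(gx^t)^{\ell/t}=w$, so $\gen{gx^t}$ has index $t|F|/|w|$. This proves the first claim. The sequence $g^{\varphi^{-it}}$ has period $|\varphi|$, so any $|F||\varphi|$ consecutive terms have product $1$. This proves the second.
\end{proof}

\begin{definition}\label{def:W}
Let $p$ be an odd prime, $m\ge3$ and $\lambda\in\ZZ_p$. Suppose that either $\lambda^m=-1$, in which case put $\delta=1$, or $\lambda^m=1$ and $m$ is odd, in which case put $\delta=2$. The graph $\mathrm W_p(m,\lambda)$ has vertex-set $\ZZ_p\times\ZZ_{2m}$ and edges
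\[
(i,j)\sim(-i,\,j+m),\qquad (i,j)\sim(\lambda i+1,\,j+\delta).
\]
\end{definition}

For a positive integer $b$, let $b_2$ and $b_{2'}$ be its $2$-part and its odd part, and put
\[
\mu(b)=b_2\,(b_{2'})^2 .
\]
The function $\mu$ is completely multiplicative. For a group or an element $X$, we write $\mu(X)$ for $\mu(|X|)$.

The following notation is used for the rest of this section and in Sections~\ref{t1}--\ref{t3}. The graph $\Gamma$ is cubic and vertex-transitive of order $n$, and $G=\Aut(\Gamma)$. The subgroup $C\le G$ is cyclic and semiregular with $k$ orbits, where $k$ is odd. As $n$ is even, $C$ has a unique involution $z$. We put $L=\gen{z^G}$ and $D=C\cap L$. Since $|C|=n/k$ and $|C|^2=n_2\,\mu(C)$, for every constant $c$ we have
\begin{equation}\label{reduce}
\mu(C)\le c\,n_{2'}\quad\Longrightarrow\quad n\le ck^2.
\end{equation}

\begin{lemma}[{cf.\ \cite[Lemma 4.3]{GKLV}}]\label{flip}
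Every $C$-invariant regular spanning subgraph of $\Gamma$ of odd valence has an edge reversed by $z$.
\end{lemma}

\begin{proof}
The group $C$ has an odd number of orbits on the arcs of the subgraph, so reversal of arcs preserves one of these orbits. Thus some element of $C$ reverses an edge. Its square fixes a vertex, so this element is $z$.
\end{proof}

We use two standard facts without comment. First, if $N\unlhd G$ and $N_v$ fixes every neighbour of $v$, then $N_v=1$, by connectedness. Second, a group with a cyclic Sylow $2$-subgroup has a normal $2$-complement and at most one class of involutions; if it is generated by involutions, then it has twice odd order.

We say that $\Gamma$ is of \emph{Type $i$} if the longest orbit of $G_v$ on the neighbours of $v$ has length $i$. Thus $G_v=1$ in Type 1, $G_v$ is a non-trivial $2$-group in Type 2, and Type 3 is the arc-transitive case. The next two sections contain the group theory that we need. We then take the three types in turn.

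\section{Simple groups}

For a non-abelian simple group $T$, let $m=m(T)$ be the largest order of an element, and let $e=e(T)$ be the exponent of the Schur multiplier. Group orders, multipliers and data on individual groups are taken from \cite{Atlas}.

\begin{lemma}\label{simple}
If $T$ is not isomorphic to any $\PSL_2(q)$, then $e_{2'}m^2\le|T|_{2'}$ and $em^2\le4|T|_{2'}$.
\end{lemma}

\begin{proof}
We begin with the first inequality. It holds for the groups in the following table.
\[
\begin{array}{l|ccr||l|ccr}
T&e_{2'}&m&|T|_{2'}&T&e_{2'}&m&|T|_{2'}\\ \hline
A_7&3&7&315&{}^2F_4(2)'&1&16&8775\\
A_8&1&15&315&M_{11}&1&11&495\\
\PSL_3(4)&3&7&315&M_{12}&1&11&1485\\
\PSU_3(8)&3&21&10773&M_{22}&3&11&3465\\
\PSU_4(3)&3&12&25515&J_1&1&19&21945\\
\Omega_7(3)&3&20&8955765&J_2&1&15&4725\\
{}^3D_4(2)&1&28&51597&&&&
\end{array}
\]
The other sporadic groups have $e_{2'}\le3$, $m\le119$ and $|T|_{2'}\ge79695>3\cdot119^2$. For $A_d$ with $d\ge9$ we have $e_{2'}=1$, $m\le3^{d/3}$ and $|T|_{2'}\ge d!/2^{d-1}\ge3^{2d/3}$.

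Now let $T$ be of Lie type over $\mathbb F_q$ and not in the table. Let $r$ be the rank of the ambient algebraic group and $\nu$ its number of positive roots.

\emph{Classical groups.} Here $r\ge2$, and by \cite[Section 2 and Table 3]{GMPS},
\begin{equation}\label{meo}
m\le q^{r+1}/(q-1).
\end{equation}
Put $c=e_{2'}$. Then $c=1$ unless $T$ is linear ($\epsilon=1$) or unitary ($\epsilon=-1$), in which case $c=\gcd(r+1,q-\epsilon)_{2'}$. The number $\Pi=c|T|_{2'}$ is the odd part of the order $q^\nu\prod_i(q^{d_i}-\epsilon_i)$ of the simply connected group. It suffices to show that
\begin{equation}\label{goal}
c^2q^{2r+2}/(q-1)^2\le\Pi .
\end{equation}

Let $q$ be odd. The left side of \eqref{goal} is at most $c^2q^{2r+1}$. Also $\Pi\ge c^2q^\nu$, because $c$ divides every factor $q^{d_i}-\epsilon_i$. This settles all cases with $\nu\ge2r+1$, and leaves the root systems $A_2$, $A_3$ and $C_2$. For $A_3$ and $C_2$ we have $c=1$ and $\Pi\ge q^{2r}(q^2+1)/2\ge q^{2r+1}$. For $A_2$ we have $\Pi\ge c^2q^3(q^2-q+1)$, and $(q^2-q+1)(q-1)^2\ge q^3$.

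Let $q$ be even. The degrees $d_i$ are at least $2$ and have sum $\nu+r$. They are distinct, except that one degree $d_i\ge4$ may occur twice. Since $\frac{15}{16}\prod_{i\ge2}(1-2^{-i})>\frac12$, we get $\Pi\ge q^{\nu+r}/2$. So \eqref{goal} follows from
\[
q^{\nu-r}\ge2c^2q^2/(q-1)^2 .
\]
If $c=1$ this holds, because either $r\ge3$ and $\nu-r\ge3$, or $r=2$ and $q\ge4$. If $c>1$ and $r>2$ it holds as well: either $q\ge4$, $c\le q+1$ and $\nu-r\ge6$, or $q=2$, $c=3$ and $\nu-r\ge10$. In the remaining case $r=2$, $c=3$ and $q\ge16$, and then $\Pi\ge0.9q^5\ge9q^6/(q-1)^2$.

\emph{Exceptional groups.} Every element is a product of commuting semisimple and unipotent elements. A semisimple element lies in a maximal torus, of order at most $(q+1)^r$. A unipotent matrix of size $d$ has order at most any power of the characteristic that is at least $d$.

The types $F_4$, $E_6$ (twisted or not), $E_7$, $E_8$ have modules of dimension $26$, $27$, $56$, $248$. Their unipotent elements therefore have order at most $q^5$, $q^5$, $q^6$, $q^8$, respectively. We have $q+1<q^{8/5}$, and $e_{2'}=1$ except in type $E_6$, where $e_{2'}\le3$. Hence $e_{2'}m^2$ is at most $q^{23}$, $q^{32}$, $q^{35}$, $q^{42}$, respectively. On the other hand $|T|_{2'}\ge q^\nu$, where $\nu=24,36,63,120$. (For even $q$, use $|T|_{2'}\ge q^{\nu+r}/6$, obtained as above.)

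In the remaining families $e_{2'}=1$, except that $e_{2'}=3$ for $G_2(3)$.
\begin{itemize}
\item For $G_2(q)$ with $q\ge3$, embedding in $\Omega_7(q)$ or $\mathrm{Sp}_6(q)$ and using \eqref{meo} gives $m^2\le q^8/4$. Here $|T|_{2'}\ge q^8/2$ for even $q$, and $|T|_{2'}\ge q^{10}$ for odd $q$.
\item For ${}^3D_4(q)$ with $q\ge3$, we have $m^2\le(q+1)^8q^4\le10q^{12}$ and $|T|_{2'}\ge q^{16}/2$.
\item For ${}^2F_4(q)$ with $q\ge8$, the maximal tori have order at most $(\sqrt q+1)^4\le q^3$, so $m^2\le q^{10}<|T|_{2'}$.
\item For ${}^2B_2(q)$ with $q\ge8$ and ${}^2G_2(q)$ with $q\ge27$, we have $m<2q$ and $|T|_{2'}>4q^2$.
\end{itemize}

This proves the first inequality, and the second follows when $e_2\le4$. If $e_2>4$, then $T$ is linear or unitary, $q$ is odd and $r\ge7$. In that case $\nu\ge2r+3$ and $e_2\le q^2$, so $c\,em^2\le c^2q^{2r+3}\le\Pi$.
\end{proof}

\begin{lemma}\label{comp}
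Let $N$ be a product of $j\ge1$ pairwise commuting isomorphic quasisimple groups. Suppose that $Y=Z(N)$ is cyclic, and let $y\in N$.
\begin{enumerate}
\item[(a)] We have $|y|^2\le|N|$ and $\mu(y)\le6|N|_{2'}$.
\item[(b)] If $|Y|$ is odd and some automorphism of $N$ of order $2$ centralises $y$ and $Y$, then $\mu(y)\le|N|_{2'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The centres of the factors have equal orders and generate $Y$, so they all equal $Y$. Thus $N/Y\cong T^j$ with $T$ simple, and $|Y|$ divides $e$. Put $t=|T|_{2'}$ and $\bar y=yY$. Since $|y|$ divides $|Y||\bar y|$, it suffices to prove that
\[
|Y||\bar y|^2\le|T|^j,\qquad |Y|\mu(\bar y)\le6t^j,\qquad\text{and, in case (b),}\quad |Y|\mu(\bar y)\le t^j .
\]
As $|\bar y|\le m^j$ and $4t\le|T|$, all three follow from Lemma~\ref{simple} unless $T=\PSL_2(q)$.

So let $T=\PSL_2(q)$, where $q\ge5$ is a power of a prime $p$. Every element order in $T$ divides $p$ or $(q\pm1)/\gcd(2,q-1)$. Also $e\le2$, except that $e=6$ when $q=9$. Hence $em^2\le|T|$, which gives the first inequality.

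We claim that $\mu(\bar y)\le t^j$, unless $j=1$ and
\[
(*)\qquad q\text{ is prime and }|\bar y|=q,\quad\text{or}\quad q\text{ is even and }|\bar y|=q+1 .
\]
For $j=1$ this follows from the list of element orders, since $t=q(q^2-1)_{2'}$ for odd $q$ and $t=q^2-1$ for even $q$.

Let $j\ge2$. Then $o=|\bar y|_{2'}$ divides $t$, and $|\bar y|_2\le t$. So we may assume that $j=2$ and that one coordinate of $\bar y$ has even order. If $q$ is even, then $\mu(\bar y)\le2(q+1)^2\le t^2$. If $q$ is odd, write $\{(q-1)/2,(q+1)/2\}=\{a,b\}$ with $a$ even and $b\ge3$ odd. Then $t=q\,a_{2'}b$, and $o$ divides $p\,a_{2'}$ or $b\,a_{2'}$. Therefore $(t/o)^2\ge b^2\ge a\ge|\bar y|_2$, and the claim is proved.

In case $(*)$ we have $\mu(\bar y)\le3t$ and $|Y|\le2$, so the second inequality always holds. Moreover, in case $(*)$ the centraliser of $\bar y$ in $\Aut(T)$ is $\gen{\bar y}$, which has odd order. A non-trivial automorphism of the perfect group $N$ acts non-trivially on $N/Y$, so $(*)$ does not occur in (b). This proves the third inequality when $Y=1$.

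It remains to consider (b) with $q=9$ and $|Y|=3$. Here $t=45$ and the element orders in $T$ are $1,\dots,5$, so $3\mu(\bar y)\le t^j$ unless $j=1$ and $|\bar y|=5$. An involution of $\Aut(T)$ centralising an element of order $5$ lies in $\mathrm{PGL}_2(9)\setminus T$, and such an involution inverts the centre of $3.A_6$. So this case does not occur in (b).
\end{proof}

\section{The normal closure of an involution}

In this section $G$ is any group, $z\in G$ is an involution, $L=\gen{z^G}$, and $D$ is a cyclic subgroup of $L$ containing $z$.

\begin{theorem}\label{group}
The following hold.
\begin{enumerate}
\item[(a)] $\mu(D)\le2|L|_{2'}$.
\item[(b)] If $L$ is perfect, then $\mu(D)\le|L|_{2'}$.
\item[(c)] If $L$ has twice odd order and $|L|>2$, then $(|D|_{2'})^2$ is a proper divisor of $|L|_{2'}$. In particular, $3\mu(D)\le2|L|_{2'}$.
\end{enumerate}
\end{theorem}

The proof is by induction, and the next two lemmas supply a suitable normal subgroup.

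\begin{lemma}\label{omega}
If $p$ is odd, then a non-cyclic $p$-group $P$ has a characteristic subgroup of exponent $p$ and order at least $p^2$.
\end{lemma}

\begin{proof}
By \cite[Theorem 5.4.10]{Gor}, $P$ has a normal subgroup isomorphic to $\ZZ_p^2$, and this lies in the second centre $Z_2(P)$. Since $Z_2(P)$ has class at most $2$ and $p$ is odd, its elements of order dividing $p$ form a subgroup.
\end{proof}

\begin{lemma}\label{step}
The group $G$ has a normal subgroup $N$ with $1\ne N\le L$ such that one of the following holds:
\begin{enumerate}
\item[(i)] $N$ is a $2$-group;
\item[(ii)] $N$ is a $p$-group with $p$ odd, and either $D\cap N=1$, or $|D\cap N|=p$ and $|N|\ge p^2$;
\item[(iii)] $N$ is perfect and $\mu(D\cap N)\le|N|_{2'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $O_2(L)=1$. By Lemma~\ref{omega}, we may also assume that every non-trivial $O_p(L)$ is cyclic and meets $D$ non-trivially. Then $z$ does not invert $O_p(L)$, so it centralises $O_p(L)$, and so do all its $G$-conjugates. Hence the Fitting subgroup of $L$ equals $Z(L)$ and is cyclic of odd order.

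The generalised Fitting subgroup of $L$ contains its centraliser, and $L\ne Z(L)$. So $L$ has a component. Let $N$ be the product of the $G$-conjugates of this component; then $Z(N)\le Z(L)$. If $z$ centralised $N$, then so would $L$, which is impossible. Thus $z$ induces an automorphism of $N$ of order $2$ which centralises $Z(N)$ and $D\cap N$. Lemma~\ref{comp}(b) now gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{group}]
We use induction on $|L|$. Let $N$ be as in Lemma~\ref{step}.

Suppose that $N=L$. In case (iii), parts (a) and (b) hold, and (c) is vacuous because $4$ divides $|L|$. In case (i), $z\notin\Phi(L)$, since the $G$-conjugates of $z$ generate $L$. So $z$ is not a square in $L$, and $|D|=2$. Thus (a) holds, while (b) and (c) are vacuous.

Suppose now that $N\ne L$. Then $z\notin N$, so $D\cap N$ has odd order, and in all three cases $\mu(D\cap N)\le|N|_{2'}$. Since $\mu(D)=\mu(DN/N)\,\mu(D\cap N)$, parts (a) and (b) follow by induction applied to $G/N$.

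In the situation of (c), $N$ has odd order. So it is as in (ii), and $|D\cap N|^2$ divides $|N|$. If $|L/N|>2$, we are done by induction. Otherwise $L=N\gen z$, and we must exclude the equality $|N|=|D\cap N|^2$. This equality would force $|N|=p^2$ and $C_N(z)\ne1$. Since then $N=C_N(z)\times[N,z]$, the subgroup $[N,z]\gen z$ would be proper in $L$. But it contains all involutions of $L$, as these are $N$-conjugate to $z$. This is a contradiction.
\end{proof}

The following lemma tells us when part (b) is available.

\begin{lemma}\label{perfect}
Let $K=HL$ be a normal subgroup of $G$, where $H$ is a subgroup whose quotients of $2$-power order are all elementary abelian. If $K/L$ is a $2$-group and $z$ is a square in $K$, then $L$ is perfect.
\end{lemma}

\begin{proof}
Use bars for images modulo $L'$. As $L$ is generated by involutions, $\bar K$ is a $2$-group. Its Frattini subgroup is normal in $\bar G$ and contains $\bar z$, so it contains $\bar L$. Hence $\bar K=\bar H$ is elementary abelian, and $\bar L\le\Phi(\bar K)=1$.
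\end{proof}

\section{Type 1}\label{t1}

We return to the notation of Section 2.

\begin{theorem}\label{thm1}
If $\Gamma$ is of Type 1, then part (1) of Theorem~\ref{main} holds or $n\le2k^2$.
\end{theorem}

We first prove a recognition lemma, which will also be used for Type 2.

\begin{lemma}\label{recog}
Suppose that $C$ lies in a regular subgroup $R$ of index at most $2$ in $G$. Suppose also that, for some vertex $v$, the elements of $R$ taking $v$ to its neighbours are $z$, $x$ and $x^{-1}$. Then part (1) of Theorem~\ref{main} holds with $F=L$ and $a=z$.
\end{lemma}

\begin{proof}
We have $\Gamma\cong\Cay(R,\{z,x,x^{-1}\})$ and $R=\gen{z,x}$, and $L\le R$ because $R$ is normal in $G$. Since $|R:C|=k$ is odd, $R$ has a cyclic Sylow $2$-subgroup. Hence $L$ has twice odd order and $L=\gen{z^R}=\gen{z^{x^i}:i\in\ZZ}$. So $\Gamma\cong\mathrm Z(L,z,\varphi,\ell,f)$, where $\varphi$ is conjugation by $x$, $\ell=|R:L|$ and $f=x^\ell$. These parameters are $k$-admissible.

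Suppose that $|L|>2$. By Theorem~\ref{group}(c), $|L|/2=\gamma(|D|/2)^2$ for some integer $\gamma>1$. Then $|L:D|^2=\gamma|L|/2$. Since $|L:D|=|LC:C|$ divides $k$, the number $|L|/2$ is a proper divisor of $k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The group $G$ is regular. By Lemma~\ref{flip}, $z$ reverses an edge; let $v$ be one of its ends. The three elements taking $v$ to its neighbours generate $G$ and form an inverse-closed set containing $z$. If this set is $\{z,x,x^{-1}\}$, apply Lemma~\ref{recog}. Otherwise it consists of involutions, and these are conjugate because $G$ has a cyclic Sylow $2$-subgroup. Then $L=G$, so $\mu(C)\le2n_{2'}$ by Theorem~\ref{group}(a), and \eqref{reduce} applies.
\end{proof}

\section{Type 2}

\begin{theorem}\label{thm2}
If $\Gamma$ is of Type 2, then part (1) of Theorem~\ref{main} holds or $n\le4k^2$.
\end{theorem}

In Type 2, the stabiliser $G_v$ fixes a unique neighbour $v'$ of $v$ and swaps the other two. Since $G_v=G_{v'}$, the edges $\{v,v'\}$ form a perfect matching $M$, on which $G$ is transitive. By Lemma~\ref{flip}, $z$ reverses an edge of $M$. Hence every edge of $M$ is reversed by an element of $L$. Note also that $|L|_{2'}\le|G|_{2'}=n_{2'}$.

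Although $G_v$ may be large, it is small modulo $L$. The proof adapts the classical analysis of stabilisers due to Tutte \cite{Tut} and Djokovi\'c \cite{Dj}.

\begin{lemma}\label{stab}
There is an elementary abelian $2$-subgroup $H$ such that $G_vL=HL$.
\end{lemma}

\begin{proof}
Call a walk of length $2t+1$ a \emph{$t$-walk} if its edges lie alternately in $M$ and outside $M$, beginning in $M$. Each $t$-walk extends at its end to exactly two $(t+1)$-walks, and the reverse of a $t$-walk is a $t$-walk. The group $G$ is transitive on $1$-walks. Let $s\ge1$ be the largest integer such that $G$ is transitive on $s$-walks.

If $g\in G$ fixes an $s$-walk pointwise, then it fixes both extensions, by the maximality of $s$. So the set of $s$-walks fixed by $g$ is closed under reversal and under moving forwards or backwards along any extension. Every vertex of such a walk is therefore the last vertex of another one, and its three neighbours lie on fixed $s$-walks too. By connectedness $g=1$. Thus $G$ is regular on $s$-walks, and the stabiliser of a $t$-walk has order $2^{s-t}$ for $0\le t\le s$.

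We may assume that $z$ reverses $\{v,v'\}$. Let $w\ne v'$ be a neighbour of $v$, let $z'\in L$ reverse $\{w,w'\}$, and put $h=zz'\in L$. Set $(x_0,x_1,x_2,x_3)=(v',v,w,w')$ and $x_{i+4}=x_i^h$ for $i\in\ZZ$. As $x_4=v^{z'}$ is joined to $x_3=w^{z'}$ by an edge outside $M$, this is a two-way infinite alternating walk. Its edges in $M$ are $m_i=\{x_{2i},x_{2i+1}\}$.

Let $a_i$ be the unique involution fixing $m_i,\dots,m_{i+s-1}$ pointwise. It does not fix $m_{i+s}$ pointwise, and $a_{i+2}=a_i^h$. Let $B_t$ be the pointwise stabiliser of $m_0,\dots,m_t$. For $0\le t<s$, the subgroup $B_{t+1}$ has index $2$ in $B_t$, and $a_{t-s+1}\in B_t\setminus B_{t+1}$. Hence $G_v=B_0=\gen{a_{1-s},\dots,a_0}$.

If $s=1$, take $H=G_v$. Otherwise take $H=B_{s-2}=\gen{a_{-1},a_0}$, which has order $4$ and is generated by involutions. Since $a_{i+2}L=a_iL$ for all $i$, we have $G_vL=HL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
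Let $\ell$ be the number of orbits of $L$.

Suppose that $\ell\le2$. Then $K=G_vL$ has index $\ell$ in $G$, so it is normal and contains all squares. By Lemma~\ref{stab}, $K/L$ is elementary abelian, so $|C:D|$ divides $4$. If $|C:D|\le2$, then $\mu(C)\le2\mu(D)\le4n_{2'}$ by Theorem~\ref{group}(a). If $|C:D|=4$, then $8$ divides $|C|$, so $z$ is a square in $K$. By Lemma~\ref{perfect}, $L$ is perfect, and Theorem~\ref{group}(b) gives $\mu(C)=4\mu(D)\le4n_{2'}$. In both cases \eqref{reduce} yields $n\le4k^2$.

Suppose that $\ell\ge3$. The edges of $M$ lie inside $L$-orbits, so each $L$-orbit is adjacent to at most two others. The quotient graph on the $L$-orbits is therefore an $\ell$-cycle, and the two neighbours of $v$ other than $v'$ lie in the two orbits adjacent to $v^L$. As $G_v$ swaps them, $G$ induces the full dihedral group on this cycle.

Let $R$ be the subgroup of index $2$ inducing rotations. It is transitive, and $R_v$ fixes all neighbours of $v$, so $R$ is regular. In particular, the kernel of the action on the cycle is $L$. Choose $v$ with $v^z=v'$. An element $x\in R$ taking $v$ to another neighbour rotates the cycle by one step, so $x\ne x^{-1}$. If $C\le R$, then Lemma~\ref{recog} applies. Otherwise a generator of $C$ induces a reflection. Then $|C:D|=2$ and $\mu(C)=2\mu(D)\le4n_{2'}$, so again $n\le4k^2$.
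\end{proof}

\section{Type 3}\label{t3}

\begin{theorem}\label{thm3}
If $\Gamma$ is arc-transitive, then $n\le6k^2$.
\end{theorem}

\begin{proof}
By \cite{Tut,DM}, $G_v$ is one of $\ZZ_3$, $S_3$, $S_3\times\ZZ_2$, $S_4$ and $S_4\times\ZZ_2$. In particular $|G|_{2'}=3n_{2'}$, and every quotient of $G_v$ of $2$-power order is elementary abelian. By Lemma~\ref{flip}, every edge is reversed by a conjugate of $z$. So $L$ is vertex-transitive and $G=G_vL$. By \eqref{reduce}, it suffices to show that $\mu(C)\le6n_{2'}$.

Suppose that $L_v\ne1$. Then $L_v$ is a normal subgroup of $G_v$ acting non-trivially, and hence transitively, on the neighbours of $v$. So $G/L\cong G_v/L_v$ is an elementary abelian $2$-group, $|L|_{2'}=3n_{2'}$ and $|C:D|\le2$. If $C=D$, apply Theorem~\ref{group}(a). If $|C:D|=2$, then $z$ is a square, so $L$ is perfect by Lemma~\ref{perfect}. Theorem~\ref{group}(b) then gives $\mu(C)=2\mu(D)\le6n_{2'}$.

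Suppose that $L_v=1$, so that $|L|=n>2$. An element of $G_v$ fixing all neighbours of $v$ centralises the three elements of $L$ that take $v$ to these neighbours. It thus centralises the transitive group $L$, and is trivial. Hence $G/L\cong G_v\le S_3$ and $|C:D|\le3$. If $|C:D|\le2$, then $\mu(C)\le2\mu(D)\le4n_{2'}$. If $|C:D|=3$, then $|D|_2=n_2=|L|_2$. So $L$ has a cyclic Sylow $2$-subgroup, and hence twice odd order. Theorem~\ref{group}(c) gives $\mu(C)=9\mu(D)\le6n_{2'}$.
\end{proof}

Theorem~\ref{main} follows from Theorems~\ref{thm1}, \ref{thm2} and \ref{thm3}.

\begin{proof}[Proof of Corollary~\ref{prime}]
Let $\Gamma$ be a cubic vertex-transitive $p$-circulant of order $2pm>6p^2$. Then Theorem~\ref{main}(1) holds, with $|F|=2$ or $|F|=2p$. Let $C\cong\ZZ_{2m}$ have index $p$ in $R$. Since $C$ contains a Sylow $2$-subgroup, we may assume after conjugation that $a\in C$.

If $|F|=2$, then $R$ is abelian with a cyclic Sylow $2$-subgroup. Either $R=\gen x$ and $\Gamma$ is a M\"obius ladder, or $R=\gen x\times\gen a$ with $|x|=pm$ odd and $\Gamma$ is a prism.

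If $|F|=2p$, then $F$ is dihedral. Its subgroup $Q$ of order $p$ is normal in $R$ and inverted by $a$, so $R=Q\rtimes C$. Write $x=uy$ with $u\in Q$ and $y\in C$. As $R=\gen{a,x}$, we have $u\ne1$ and $C=\gen{a,y}$. Define $\lambda$ by $yuy^{-1}=u^\lambda$. Either $y$ generates $C$, and then $y^m=a$ and $\lambda^m=-1$; or $y$ has odd order $m$, and then $\lambda^m=1$. Identify $C$ with $\ZZ_{2m}$ so that $y=\delta$, and write $(i,j)$ for the product of $u^i$ and $j\in C$. Left multiplication by $a$ and by $x$ then gives the edges of $\mathrm W_p(m,\lambda)$.

Conversely, every pair $(m,\lambda)$ in Definition~\ref{def:W} defines such a group $Q\rtimes C$. It is generated by $a$ and $x$, because $1\ne[a,x]\in Q$. So $\mathrm W_p(m,\lambda)$ is a cubic vertex-transitive $p$-circulant. The M\"obius ladder, and the prism for odd $m$, are Cayley graphs on $\ZZ_{2pm}$, so they are $p$-circulants as well.
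\end{proof}

\section{Arbitrary $k$}

In this section we prove Theorem~\ref{even}. When $k$ is even, there need not be an edge-reversing involution in the cyclic group, and we use the following substitute for Lemma~\ref{step}.

\begin{lemma}\label{step2}
Let $X$ be a group such that $X'$ is not cyclic. Then $X$ has a normal subgroup $N\ne1$ such that
\begin{equation}\label{ineq}
|y|^2\le2|N|\quad\text{and}\quad\mu(y)\le6|N|_{2'}\qquad\text{for all }y\in N,
\end{equation}
and such that either $|y|^2\le|N|$ for all $y\in N$, or $(X/N)'$ is cyclic.
\end{lemma}

\begin{proof}
Any of the following normal subgroups will do: one of prime exponent $p$ and order at least $p^2$; one of exponent $4$ and order at least $16$; or one as in Lemma~\ref{comp}. Assume that there is no such subgroup. Then every abelian normal subgroup is cyclic. Let $Z$ be a maximal one, and put $H=C_X(Z)$. Then $X'\le H$, so $H\ne Z$.

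Let $M/Z\le H/Z$ be a minimal normal subgroup of $X/Z$. By maximality, $Z(M)=Z$. If $M/Z$ were non-abelian, then $M'$ would be as in Lemma~\ref{comp}. So $M/Z$ is an elementary abelian $p$-group, and the Sylow $p$-subgroup $P$ of $M$ is non-abelian and normal in $X$. By Lemma~\ref{omega}, $p=2$. Now $|P'|=2$, and $P/Z(P)$ is an irreducible $X$-module of order at least $4$.

Suppose that $|Z(P)|\ge4$. Squaring induces an $X$-homomorphism from $P/Z(P)$ to $Z(P)/Z(P)^2$, which is trivial by irreducibility. So every coset of $Z(P)$ contains an element of order at most $2$. The kernel of the endomorphism $g\mapsto g^4$ of $P$ then has order at least $16$, contrary to our assumption. Hence $P$ is extraspecial, and so $|P|=8$.

If $C_H(P)\ne Z$, then a second choice of $M$ inside $C_H(P)$ gives a group $P_2$ for which $PP_2$ is extraspecial of order $32$, again a contradiction. So $H/PZ$ embeds in $\mathrm{Out}(P)\le S_3$, and the image of $X'$ in $\mathrm{Out}(P)$ has order dividing $3$. The normal subgroup $A=X'PZ/P$ of $X/P$ therefore has a central cyclic subgroup of index dividing $3$, and is abelian.

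If $A$ is cyclic, take $N=P$. Otherwise let $N/P$ be the subgroup $\ZZ_3^2$ of $A$, which has cyclic quotient; then $N$ has order $72$ and exponent $12$. In both cases \eqref{ineq} holds and $(X/N)'$ is cyclic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
Let $G=\Aut(\Gamma)$, and let $C\le G$ be cyclic and semiregular with $k$ orbits. If $\Gamma$ is not arc-transitive, then $G_v$ is a $2$-group of exponent at most $4$, by Djokovi\'c \cite{Dj} (see \cite[Lemma 2.5]{BSS}). If $\Gamma$ is arc-transitive, then $|G_v|\le48$ and the elements of $G_v$ have order at most $6$.

Let $K_0$ be maximal among the semiregular normal subgroups of $G$ with $|C\cap K_0|^2\le|K_0|$. Put $X=G/K_0$. Take $N=1$ if $X'$ is cyclic, and otherwise take $N$ from Lemma~\ref{step2}. Write $N=K_1/K_0$, let $N_v$ be the image of $(K_1)_v$ in $N$, and let $y$ generate the image of $C\cap K_1$.

We claim that $|y|^2\le96|N:N_v|$. In the arc-transitive case this follows from \eqref{ineq}. In the other case, the Sylow $2$-subgroup of $\gen y$ has an orbit of length at most $|N:N_v|_2$ on the cosets of $N_v$. Hence $|y|_2\le4|N:N_v|_2$, and $|y|^2=|y|_2\,\mu(y)\le24|N:N_v|$ by \eqref{ineq}.

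The orbit $\Delta=v^{K_1}$ has size $|K_0||N:N_v|$, so
\[
|C\cap K_1|^2=|C\cap K_0|^2|y|^2\le96|\Delta|.
\]
Since $\Delta$ is a block, its stabiliser $C_\Delta$ has at most $k$ orbits on it. Since $C_\Delta\le K_1G_v$, we have $|C_\Delta:C\cap K_1|\le6$. Thus $|\Delta|\le6k|C\cap K_1|$, and so $|\Delta|\le36\cdot96k^2=3456k^2$.

If $(X/N)'$ is cyclic, take $K=K_1$. Otherwise $|y|^2\le|N|$, so $|C\cap K_1|^2\le|K_1|$. By the maximality of $K_0$, the group $K_1$ is not semiregular. Then two neighbours of $v$ lie in the same $K_1$-orbit, and the quotient graph on the $K_1$-orbits has valence at most $2$. Let $K$ be the kernel of the action of $G$ on this graph. It has the same orbits as $K_1$, and $G/K$ embeds in a dihedral group. This proves the first assertion.

Finally, let $\Gamma$ be $2$-arc-transitive. Then $G_v'$ contains an element $g$ of order $3$. As $(G/K)'$ is cyclic, $\gen gK$ is normal in $G$. Its vertex-stabilisers are transitive on the corresponding neighbourhoods, so it has at most two orbits. These orbits have size $|v^K|$, and hence $\Gamma$ has order at most $6912k^2$.
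\end{proof}

\end{document}
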